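\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XL}{\mathbb{X}_{\mathrm{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aper}{\mathrm{Aper}}
\newcommand{\blk}[4]{\begin{matrix} #1 & #2 \\ #3 & #4 \end{matrix}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Extended symmetries of two planar shifts: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake, Roberts and Yassawi showed that the group of extended
  symmetries is $\ZZ^2 \rtimes D_4$ for the chair shift and
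  $\ZZ^2 \rtimes D_3$ for Ledrappier's shift. We give short,
  self-contained proofs of both theorems, including the determination
  of the centralisers and the pure point spectrum of the chair. In the
  first case, we follow the non-periodic sites of a single
  configuration. In the second, we count the terms of a finite Fourier
  expansion.
\end{abstract}

\maketitle

\section{Introduction}

The homeomorphisms that commute with a shift action have been studied
at least since the work of Hedlund \cite{Hed}. In the plane, they miss
the rotations and reflections that are often visible in the
configurations. To capture these, Baake, Roberts and Yassawi
\cite{BRY} passed from the centraliser of the action to its
normaliser, whose elements they called \emph{extended symmetries}; see
\cite{Guide} for a survey. The two results singled out in their
introduction, \cite[Thms.~6 and 7]{BRY}, determine this group for the
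chair shift and for Ledrappier's shift. They are
Theorems~\ref{thm:chair} and \ref{thm:L} below.

Both original proofs have two stages. The centraliser is obtained
first. For the chair, this is Olli's result \cite{Olli}, and rests on
Robinson's description \cite{Rob} of the fibres over the maximal
equicontinuous factor. For Ledrappier's shift \cite{Led}, it comes
from the rigidity theory of algebraic actions \cite{KS92,KS,Sch}.
Then, Selberg's lemma reduces the search for further matrices
essentially to the parabolic and hyperbolic ones. These are excluded
by means of the two-point fibres in one case, and by a case analysis
of half planes and sectors in the other.

Later work has produced methods for larger classes of shifts. They use
large-scale structures in special configurations \cite{Bus},
non-deterministic directions \cite{Cab}, or the normaliser of an
underlying odometer together with the irregular fibres over it
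\cite{CP,GP}. On the algebraic side, Fokkink and Yassawi \cite{FY}
proved topological rigidity for linear cellular automaton shifts.

Our aim is to show that the two examples need none of this theory.
For the chair, the non-periodic sites of the symmetric fixed point
form a cross. An extended symmetry must respect this cross up to a
bounded error, and this fixes both its matrix and its translation
part. We construct no factor map and classify no fibres. For
Ledrappier's shift, the defining relation turns into an identity
between a sum of $r^2$ distinct characters and a sum of $r$ of them.
So $r=1$, which gives linearity and the condition on the matrix at the
same time. In each case, the centraliser comes out of the same
argument as the normaliser, and no types of matrices have to be
distinguished. The only theorems we quote are the linear independence
of characters and, for the spectrum, the mean ergodic theorem.

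Several ingredients are borrowed. The role of the diagonals in the
chair tiling is known from \cite{Rob}, and their use to restrict the
matrices is the idea of \cite{BRY}. The induction in
Lemma~\ref{lem:w} also appears in \cite{Jang}. The aperiodic part of a
configuration, and its behaviour under block maps, are standard in the
theory of Toeplitz flows \cite{Wil,DKL}. The description of
Ledrappier's shift by duality is classic \cite{Sch}. Its relation on
triangles dilated by powers of $2$ goes back to \cite{Led}, and such
relations are an established source of rigidity \cite{KS92,KS,Bha}.
What we add is the way the chair is reduced to one configuration, and
the count of characters with an arbitrary matrix present.

Section~\ref{sec:tools} fixes the notation and contains one general
lemma. The chair is treated in Section~\ref{sec:chair}, and
Ledrappier's shift in Section~\ref{sec:L}.

\section{Setting and general tools}\label{sec:tools}

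Let $\cA$ be a finite alphabet, and let $\ZZ^2$ act on $\cA^{\ZZ^2}$
by $(S^v x)_n = x_{n+v}$. A \emph{shift} is a closed invariant subset
$\XX$. Suppose that the action on $\XX$ is faithful, so that $\ZZ^2$
is a subgroup of the group of all homeomorphisms of $\XX$. Its
centraliser there is the \emph{symmetry group} $\cS(\XX)$, and its
normaliser is the \emph{extended symmetry group} $\cR(\XX)$. Each
$R\in\cR(\XX)$ has a unique matrix $M=\psi(R)\in\GL(2,\ZZ)$ with
\[
   R\, S^v \, = \, S^{Mv} R \qquad \text{for all } v\in\ZZ^2 ,
\]
and $\psi$ is a homomorphism with kernel $\cS(\XX)$. We write $D_4$
for the group of signed permutation matrices, which is $W_2$ in the
notation of \cite{BRY}. The shift is \emph{hypercubic} if $\psi$ takes
its values in $D_4$.

For both examples, we shall find a group $\varGamma\subset\GL(2,\ZZ)$
and a homomorphism $M\mapsto g_M$ from $\varGamma$ to $\cR(\XX)$ with
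$\psi(g_M)=M$, and then prove that
\begin{equation}\label{eq:goal}
   \cR(\XX) \, = \, \{ g_M S^v \mid M\in\varGamma, \, v\in\ZZ^2 \} .
\end{equation}
Since $\psi(g_M S^v)=M$, this gives $\cS(\XX)=\ZZ^2$ and
$\cR(\XX)=\ZZ^2\rtimes\cH$ with
$\cH=\{g_M \mid M\in\varGamma\}\simeq\varGamma$.

We need the usual local description of $R$.

\begin{fact}\label{fact:local}
  Let $R\in\cR(\XX)$ and $M=\psi(R)$. The function $f(x)=(Rx)_0$
  depends only on the restriction of $x$ to a finite set
  $U\subset\ZZ^2$, and $(Rx)_{Mn}=f(S^n x)$ for all $n\in\ZZ^2$.
\end{fact}

\begin{proof}
  The function $f$ is continuous on a compact space and has finitely
  many values. Also, $(Rx)_{Mn}=(S^{Mn}Rx)_0=(R\,S^n x)_0$.
\end{proof}

The (dyadic) \emph{aperiodic part} of a configuration $x$ is
\[
   \Aper(x) \, = \, \{ n\in\ZZ^2 \mid
   \text{there is no $k$ such that $x$ is constant on $n+2^k\ZZ^2$} \} .
\]

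\begin{lem}\label{lem:aper}
  In the setting of Fact~$\ref{fact:local}$, one has
  $M^{-1}\Aper(Rx)\subseteq \Aper(x)-U$.
\end{lem}

\begin{proof}
  Suppose that $n+U$ misses $\Aper(x)$. As $U$ is finite, there is one
  $k$ such that $x$ is constant on $m+2^k\ZZ^2$ for every $m\in n+U$.
  By Fact~\ref{fact:local}, $Rx$ is then constant on
  $M(n+2^k\ZZ^2)=Mn+2^k\ZZ^2$, so $Mn\notin\Aper(Rx)$.
\end{proof}

\section{The chair shift}\label{sec:chair}

We use Robinson's coding \cite{Rob}, as does \cite{BRY} up to the
names of the letters. A chair consists of three unit squares, and each
of them is marked by an arrow that points to their common vertex. The
arrows determine the tiles. We take the four arrows to be the vectors
in $\cA=\{\pm1\}^2$, and identify the site $n$ with the square
$n+[0,1]^2$. The chair inflation becomes the block substitution
\[
  \theta : \quad
  \nearrow \;\mapsto \blk{\searrow}{\nearrow}{\nearrow}{\nwarrow}\,,\qquad
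  \nwarrow \;\mapsto \blk{\nwarrow}{\swarrow}{\nearrow}{\nwarrow}\,,\qquad
  \swarrow \;\mapsto \blk{\searrow}{\swarrow}{\swarrow}{\nwarrow}\,,\qquad
  \searrow \;\mapsto \blk{\searrow}{\swarrow}{\nearrow}{\searrow}\,.
\]
If each quarter of a block is labelled by its direction $p\in\cA$ as
seen from the centre, this reads
\begin{equation}\label{eq:theta}
   \theta(a)_p \, = \,
   \begin{cases} a , & \text{if } p=\pm a , \\
                 -p , & \text{otherwise}. \end{cases}
\end{equation}
Place the \emph{seed}
$\begin{smallmatrix} \nwarrow & \nearrow \\ \swarrow & \searrow
\end{smallmatrix}$
on $\{-1,0\}^2$. It is reproduced under $\theta$, so its iterates
converge to a configuration $w=\theta(w)$. This is the symmetric fixed
point of \cite{BRY}, and the \emph{chair shift} $\XX$ is its orbit
closure.

For $M\in D_4$, let $g_M$ apply $M$ to the squares together with their
arrows. With $c=(\frac12,\frac12)$, this means
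$(g_M x)_{M(n+c)-c}=Mx_n$. Clearly, $g_M g_{M'}=g_{MM'}$ and
$g_M S^v=S^{Mv}g_M$. The rule \eqref{eq:theta} and the seed are both
invariant under $D_4$. Hence $g_M w=w$, and so $g_M(\XX)=\XX$.

\begin{thm}\label{thm:chair}
  The chair shift $\XX$ is hypercubic and has pure point spectrum. One
  has $\cS(\XX)=\ZZ^2$ and $\cR(\XX)=\ZZ^2\rtimes\cH$, with
  $\cH=\{g_M\mid M\in D_4\}\simeq D_4$. Here, $D_4$ is a maximal
  finite subgroup of\/ $\GL(2,\ZZ)$.
\end{thm}

The proof revolves around the \emph{cross} formed by the two diagonals
through the origin,
\[
   C \, = \, \{ n\in\ZZ^2 \mid n_1-n_2=0 \text{ or } n_1+n_2+1=0 \} .
\]
For $k\geqslant 1$, let $C_k$ be the set defined by the same two
conditions modulo $2^k$. It is a union of $2^{k+1}$ cosets of
$2^k\ZZ^2$, and $\bigcap_k C_k=C$.

\begin{lem}\label{lem:w}
  The fixed point $w$ has the following properties.
  \begin{enumerate}
  \item If $n\notin C_k$, then $w$ is constant on $n+2^k\ZZ^2$.
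  \item One has $\Aper(w)=C$. In particular, the action on $\XX$ is
    faithful.
  \item Let $v_k=(2^{k+1},0)$ and $Q_k=[-2^k,2^k)^2\cap\ZZ^2$. Then
    $S^{v_k}w$ agrees with $w$ on $Q_k$, and $v_k+Q_k$ is disjoint
    from $C$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:theta} and induction, the blocks $\theta^k(p)$ and
  $\theta^k(-p)$ agree except on the diagonal parallel to $p$, where
  they are constantly $p$ and $-p$, respectively. For every letter
  $a$, the quarter $p$ of $\theta^k(a)$ is $\theta^{k-1}(\pm p)$.
  Hence the four blocks $\theta^k(a)$ agree off their two diagonals.
  Now, $w=\theta^k(w)$ consists of such blocks, placed along
  $2^k\ZZ^2$, and their diagonals make up $C_k$. This proves (1), and
  with it $\Aper(w)\subseteq C$.

  The same induction shows that all arrows of $w$ on $C$ point away
  from the origin. So, if $n$ lies on the line of $C$ parallel to $p$,
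  both $p$ and $-p$ occur on $n+2^k\ZZ\, p$, for every $k$. Thus
  $\Aper(w)=C$. As no non-zero translation preserves $C$, none fixes
  $w$.

  The bottom row of $\theta^2(\nearrow)$ is
  $\nearrow\,\nwarrow\,\nearrow\,\nwarrow$, and $w$ is invariant under
  the reflection in the horizontal axis. So the seed occurs again on
  $\{1,2\}\times\{-1,0\}$. Applying $\theta^k$ gives the first claim
  of (3). The second holds because $-n_1\leqslant n_2<n_1$ on
  $v_k+Q_k$.
\end{proof}

Next, we pass from $w$ to its orbit closure. Here, $\ZZ_2$ denotes the
compact ring of $2$-adic integers.

\begin{lem}\label{lem:x}
  Let $x\in\XX$.
  \begin{enumerate}
  \item For each $k$, the configuration $x$ is constant on all cosets
    of $2^k\ZZ^2$ outside some translate of $C_k$.
  \item If $\Aper(x)$ is not contained in a line, there is a
    $z\in\ZZ^2$ such that $\Aper(x)\subseteq C-z$ and $S^{-z}x$ agrees
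    with $w$ outside $C$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $x=\lim_i S^{m_i}w$. After passing to a subsequence, the $m_i$
  converge to some $z\in\ZZ_2\times\ZZ_2$. Choose any
  $z^{(k)}\in\ZZ^2$ with $z^{(k)}\equiv z \bmod 2^k$. Since
  $m_i\equiv z^{(k)} \bmod 2^k$ for large $i$, Lemma~\ref{lem:w}(1)
  gives
  \begin{equation}\label{eq:limit}
     x_n \, = \, w_{n+z^{(k)}} \qquad
     \text{whenever } n+z^{(k)}\notin C_k ,
  \end{equation}
  and (1) follows, with the translate $C_k-z^{(k)}$.

  If $n\in\Aper(x)$, we thus have $n+z^{(k)}\in C_k$ for all $k$. One
  of the two congruences then holds for infinitely many $k$, so
  \[
     n_1-n_2 \, = \, z_2-z_1 \qquad \text{or} \qquad
     n_1+n_2+1 \, = \, -z_1-z_2
  \]
  holds in $\ZZ_2$. The integer solutions of each equation lie on a
  line. Under the assumption of (2), both equations must have
  solutions, whence $z_1\pm z_2\in\ZZ$. Then $2z_1$ and $2z_2$ lie in
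  $\ZZ\cap 2\ZZ_2=2\ZZ$, so $z\in\ZZ^2$. The two equations now say
  that $n\in C-z$, and \eqref{eq:limit} with $z^{(k)}=z$ for all $k$
  gives the remaining claim.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:chair}$]
  Let $R\in\cR(\XX)$, and put $M=\psi(R)$ and $x=R^{-1}w$. By
  Lemmas~\ref{lem:aper} and \ref{lem:w}(2),
  \[
     M^{-1}C \, \subseteq \, \Aper(x)-U
  \]
  with $U$ finite. The left-hand side consists of two non-parallel
  lattice lines, so $\Aper(x)$ is not contained in a line, and
  Lemma~\ref{lem:x}(2) supplies a vector $z$. In particular, both
  lines of $M^{-1}C$ stay within bounded distance of $C$, and hence
  are parallel to diagonals. As $M^{-1}$ preserves primitive vectors,
  it permutes the four corners $(\pm1,\pm1)$ of a square. Thus
  $M\in D_4$.

  Now, $G=S^{-z}R^{-1}g_M$ commutes with the shifts, and $Gw=S^{-z}x$
  agrees with $w$ outside $C$. By Lemma~\ref{lem:w}(3), both
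  $S^{v_k}w$ and $S^{v_k}Gw$ converge to $w$. Therefore,
  \[
     Gw \, = \, \lim_{k\to\infty} G\, S^{v_k}w
        \, = \, \lim_{k\to\infty} S^{v_k}Gw \, = \, w .
  \]
  Since the orbit of $w$ is dense, $G$ is the identity, and
  $R=g_M S^{-z}$. This proves \eqref{eq:goal} with $\varGamma=D_4$.

  For the spectrum, let $\mu$ be any invariant Borel probability
  measure on $\XX$, and let $v\in 2^k\ZZ^2$. By Lemma~\ref{lem:x}(1),
  each $x\in\XX$ has $x_{n+v}\ne x_n$ for at most $2^{k+1}$ of the
  $4^k$ sites $n\in[0,2^k)^2$. Integration and invariance give
  $\mu\{x\mid x_{n+v}\ne x_n\}\leqslant 2^{1-k}$ for every $n$. So, if
  a function $\varphi$ with $\lvert\varphi\rvert\leqslant 1$ depends
  on $r$ sites, we get
  \[
     \lVert \varphi\circ S^v-\varphi \rVert_2^2
     \, \leqslant \, r\, 2^{3-k}
     \qquad \text{for all } v\in 2^k\ZZ^2 .
  \]
  By the mean ergodic theorem, the averages of $\varphi\circ S^v$ over
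  growing squares in $2^k\ZZ^2$ converge in $L^2(\mu)$ to a
  $2^k\ZZ^2$-invariant function $\varphi_k$. The bound shows that
  $\varphi_k\to\varphi$. Each $\varphi_k$ is a finite sum of
  eigenfunctions, as one sees by decomposing it under the finite
  Abelian group $\ZZ^2/2^k\ZZ^2$. The functions $\varphi$ span a dense
  subspace of $L^2(\mu)$, and hence so do the eigenfunctions.

  Finally, a finite subgroup of $\GL(2,\ZZ)$ preserves a positive
  definite quadratic form, obtained by averaging. If the group
  contains $D_4$, this form is a multiple of $n_1^2+n_2^2$. The group
  then consists of orthogonal integer matrices, and so equals $D_4$.
\end{proof}

\section{Ledrappier's shift}\label{sec:L}

Let $T=\{0,e_1,e_2\}$, where $e_1,e_2$ is the standard basis of
$\ZZ^2$. Ledrappier's shift is
\[
   \XL \, = \, \{ x\in\FF_2^{\ZZ^2} \mid
   x_n+x_{n+e_1}+x_{n+e_2}=0 \text{ for all } n\in\ZZ^2 \} .
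\]
Let $\varGamma$ be the group of all $M\in\GL(2,\ZZ)$ for which $MT$ is
a translate of $T$. These are the linear parts of the affine
automorphisms of $\ZZ^2$ that preserve $T$. Each of the six
permutations of $T$ extends to exactly one such automorphism, and only
the identity among them is a translation. So $\varGamma$ is the
symmetric group on three letters, that is, the dihedral group
$D_3\simeq C_3\rtimes C_2$. Every $M\in\varGamma$ permutes the
translates of $T$. Hence $(g_M x)_n=x_{M^{-1}n}$ defines a
homeomorphism of $\XL$, with $g_M g_{M'}=g_{MM'}$ and
$g_M S^v=S^{Mv}g_M$.

\begin{thm}\label{thm:L}
  Ledrappier's shift has $\cS(\XL)=\ZZ^2$ and
  $\cR(\XL)=\ZZ^2\rtimes D_3$, where $D_3$ is realised as
  $\{g_M\mid M\in\varGamma\}$.
\end{thm}

To prepare for the proof, we describe $\XL$ as a dual space. A
configuration is the same as a linear form on
$\FF_2[s_1^{\pm1},s_2^{\pm1}]$, and it lies in $\XL$ precisely when
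this form vanishes on the ideal generated by $1+s_1+s_2$. The
substitution $s_1=t$, $s_2=1+t$ identifies the quotient ring with
\[
   \cO \, = \, \FF_2[\,t,\, t^{-1}, (1+t)^{-1}] \, \subset \, \FF_2(t) .
\]
Write $u^n=t^{n_1}(1+t)^{n_2}$. By unique factorisation in $\FF_2[t]$,
the $u^n$ with $n\in\ZZ^2$ are distinct, and they are precisely the
units of $\cO$. Thus $\XL$ is the space of all $\FF_2$-linear forms on
$\cO$, with
\[
   \langle x,u^n\rangle \, = \, x_n \qquad\text{and}\qquad
   \langle S^n x,a\rangle \, = \, \langle x,a\,u^n\rangle .
\]
In particular, the action is faithful. The functions
$\chi_a(x)=(-1)^{\langle x,a\rangle}$ with $a\in\cO$ are distinct
characters of the group $\XL$, hence linearly independent, and satisfy
$\chi_a\chi_b=\chi_{a+b}$. Any real function of finitely many
coordinates is a polynomial in the $(-1)^{x_n}$, and so a finite
linear combination of the $\chi_a$.

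\begin{proof}[Proof of Theorem~$\ref{thm:L}$]
  Let $R\in\cR(\XL)$, and put $M=\psi(R)$ and $N=M^{-1}$. With $f$
  from Fact~\ref{fact:local}, write $(-1)^f=\sum_{a\in B}c_a\chi_a$,
  where $B\subset\cO$ is finite and non-empty and all $c_a\ne0$. Then
  \begin{equation}\label{eq:expand}
     (-1)^{(Rx)_n} \, = \, \sum_{a\in B} c_a\,\chi_{a u^{Nn}}(x)
     \qquad \text{for all } n\in\ZZ^2 .
  \end{equation}
  If $q$ is a power of $2$, one has $1+t^q=(1+t)^q$, and hence
  $y_0+y_{qe_1}=y_{qe_2}$ for all $y\in\XL$. Apply this to $y=Rx$.
  With $\alpha=u^{Ne_1}$ and $\beta=u^{Ne_2}$, we obtain
  \begin{equation}\label{eq:count}
     \sum_{a,b\in B} c_a c_b\,\chi_{a+b\alpha^q}
     \, = \, \sum_{a\in B} c_a\,\chi_{a\beta^q} .
  \end{equation}
  Two different pairs $(a,b)$ and $(a',b')$ give the same character on
  the left only if $b\ne b'$ and $\alpha^q=(a+a')/(b+b')$. There are
  finitely many such quotients, while the powers of $\alpha$ are
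  distinct. So, for large $q$, the left-hand side involves
  $\lvert B\rvert^2$ distinct characters, all with non-zero
  coefficients, and the right-hand side only $\lvert B\rvert$. This
  forces $B=\{a\}$ for a single $a\in\cO$.

  Now, \eqref{eq:count} with $q=1$ gives $c_a=1$ and
  $a(1+\alpha+\beta)=0$, and \eqref{eq:expand} becomes
  $(Rx)_n=\langle x,a\,u^{Nn}\rangle$. So $R$ sends every linear form
  that vanishes on the ideal $a\cO$ to $0$. As $R$ is injective,
  $a\cO=\cO$, which means $a=u^v$ for some $v\in\ZZ^2$. We have shown
  that
  \[
     (Rx)_n \, = \, x_{Nn+v} \qquad\text{and}\qquad
     \sum_{n\in NT} u^n \, = \, 1+\alpha+\beta \, = \, 0 .
  \]

  It remains to see that $N\in\varGamma$. Let $T'$ be the translate of
  $NT$ on which each of the two coordinates has minimum $0$. The three
  $u^n$ with $n\in T'$ are then polynomials with sum $0$ and no common
  factor, so they are pairwise coprime. Thus at most one point of $T'$
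  has $n_1>0$, and at most one has $n_2>0$. Since the three points are
  distinct, $T'=\{0,ie_1,je_2\}$ with $i,j\geqslant1$. Comparing areas
  gives $ij=\lvert\det N\rvert=1$, so $T'=T$. Therefore, $N$ and $M$
  lie in $\varGamma$, and $R=g_M S^v$. This proves \eqref{eq:goal}.
\end{proof}

\begin{rem}
  The invertibility of $R$ was used only to make $a$ a unit. With $M$
  the identity matrix, the same count recovers the known fact that
  every continuous self-map of $\XL$ that commutes with the shifts is
  dual to the multiplication by an element of $\cO$.  \exend
\end{rem}

\begin{thebibliography}{99}

\bibitem{Guide}
M.~Baake, A brief guide to reversing and extended symmetries of
dynamical systems, arXiv:1803.06263.

\bibitem{BRY}
M.~Baake, J.A.G.~Roberts and R.~Yassawi, Reversing and extended
symmetries of shift spaces, \textit{Discrete Contin.\ Dyn.\ Syst.}
\textbf{38} (2018), 835--866; arXiv:1611.05756.

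\bibitem{Bha}
S.~Bhattacharya, Higher order mixing and rigidity of algebraic actions
on compact abelian groups, \textit{Israel J.\ Math.} \textbf{137}
(2003), 211--221.

\bibitem{Bus}
\'A.~Bustos, Extended symmetry groups of multidimensional subshifts
with hierarchical structure, arXiv:1810.02838.

\bibitem{Cab}
C.~Cabezas, Homomorphisms between multidimensional constant-shape
substitutions, arXiv:2106.10504.

\bibitem{CP}
C.~Cabezas and S.~Petite, Large normalizers of $\ZZ^d$-odometer
systems and realization on substitutive subshifts, arXiv:2309.10156.

\bibitem{DKL}
T.~Downarowicz, J.~Kwiatkowski and Y.~Lacroix, A criterion for
Toeplitz flows to be topologically isomorphic and applications,
\textit{Colloq.\ Math.} \textbf{68} (1995), 219--228.

\bibitem{FY}
R.~Fokkink and R.~Yassawi, Topological rigidity of linear cellular
automaton shifts, arXiv:1801.02835.

\bibitem{GP}
J.~G\'omez and S.~Petite, On the centralizer and normalizer groups of
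odometers and Toeplitz subshifts, arXiv:2610.06488.

\bibitem{Hed}
G.A.~Hedlund, Endomorphisms and automorphisms of the shift dynamical
system, \textit{Math.\ Systems Theory} \textbf{3} (1969), 320--375.

\bibitem{Jang}
H.~Jang, Directional expansiveness for the chair tiling,
arXiv:2610.26804.

\bibitem{KS92}
B.~Kitchens and K.~Schmidt, Markov subgroups of
$(\ZZ/2\ZZ)^{\ZZ^2}$, \textit{Contemp.\ Math.} \textbf{135} (1992),
265--283.

\bibitem{KS}
B.~Kitchens and K.~Schmidt, Isomorphism rigidity of irreducible
algebraic $\ZZ^d$-actions, \textit{Invent.\ Math.} \textbf{142}
(2000), 559--577.

\bibitem{Led}
F.~Ledrappier, Un champ markovien peut \^etre d'entropie nulle et
m\'elangeant, \textit{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A--B}
\textbf{287} (1978), A561--A563.

\bibitem{Olli}
J.~Olli, Endomorphisms of Sturmian systems and the discrete chair
substitution tiling system, \textit{Discrete Contin.\ Dyn.\ Syst.}
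\textbf{33} (2013), 4173--4186.

\bibitem{Rob}
E.A.~Robinson, Jr., On the table and the chair, \textit{Indag.\ Math.}
\textbf{10} (1999), 581--599.

\bibitem{Sch}
K.~Schmidt, \textit{Dynamical Systems of Algebraic Origin},
Birkh\"auser, Basel (1995).

\bibitem{Wil}
S.~Williams, Toeplitz minimal flows which are not uniquely ergodic,
\textit{Z.\ Wahrsch.\ Verw.\ Gebiete} \textbf{67} (1984), 95--107.

\end{thebibliography}

\end{document}
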